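# Rigidity and existence for best Sobolev inequalities by truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Maggi, Neumayer and Tomasetti, *Rigidity theorems for best Sobolev inequalities*, and remove the restriction $n>2p$ from both. Rigidity follows from the mass transport inequality and one truncation, and holds on Lipschitz domains. Existence follows by attaching a bubble with a pointwise maximum.

## 1. Introduction

Let $n\ge2$ and $1<p<n$, and put
$$q=\frac{np}{n-p},\qquad r=\frac{(n-1)p}{n-p},\qquad p'=\frac p{p-1},\qquad m=\frac{n-p}{p-1}.$$
Then $p<r<q$, $\ (r-1)p'=q$ and $(n-1)p'=n+m$. For an open set $D\subset\mathbb R^n$ with Lipschitz boundary, write
$$E_D(u)=\int_D|\nabla u|^p,\qquad V_D(u)=\int_D|u|^q,\qquad S_D(u)=\int_{\partial D}|u|^r,\qquad N_D=(V_D,S_D).$$
The subscript is omitted when $D=\Omega$. The best Sobolev inequality on $D$ is described by
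$$F_D(a,b)=\inf\{E_D(u):N_D(u)=(a,b)\},\qquad \Phi_D(T)=F_D(1,T^r)^{1/p}.$$
These functions are invariant under rigid motions and dilations of $D$. Let $H=\{x_n>0\}$, let $B$ be a ball, and define $T_B$ by $T_B^r=\mathcal H^{n-1}(\partial B)/|B|^{(n-1)/n}$.

**Theorem A (rigidity).** *Let $\Omega$ be a bounded connected open set with Lipschitz boundary. If $\Phi_\Omega(T)=\Phi_B(T)$ for one value $T\in(0,T_B)$, then $\Omega$ is a ball.*

For $T>0$, call a triple $(u,a,b)$ *admissible* if $u\in W^{1,p}(\Omega)$, $\ N(u)+(a,b)=(1,T^r)$, and either $a=b=0$ or $a,b>0$. Set
$$\Phi_\Omega^*(T)^p=\inf\{E(u)+F_H(a,b):(u,a,b)\text{ admissible}\}.$$
This is the relaxed problem of [MNT], where $a=\mathsf v^q$, $\ b=\mathsf t^r$ and $F_H(a,b)=\mathsf v^p\Phi_H(\mathsf t/\mathsf v)^p$.

**Theorem B (existence).** *Let $\Omega$ be a bounded open set with $C^1$ boundary, and let $T>0$.*

*(i) We have $\Phi^*_\Omega(T)=\Phi_\Omega(T)$, and $\Phi^*_\Omega(T)$ has a minimizer. If $(u,a,b)$ is a minimizer with $u\neq0$, then $u/\|u\|_{L^q(\Omega)}$ is a minimizer of $\Phi_\Omega(\|u\|_{L^r(\partial\Omega)}/\|u\|_{L^q(\Omega)})$.*

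*(ii) If $\partial\Omega$ is $C^2$, every minimizer has $a=b=0$. In particular, $\Phi_\Omega(T)$ is attained.*

### Previous results

Maggi and Villani [MV] proved that $\Phi_\Omega\ge\Phi_B$ on $[0,T_B]$. They showed that equality at some $T\in(0,T_B)$ forces a connected $\Omega$ to be a ball, provided $\Phi_\Omega(T)$ is attained, and raised the question of rigidity without this proviso. The minimizers on $H$ were found by Carlen and Loss [CL] for $p=2$ and by Maggi and Neumayer [MN] for all $p$.

The best previous results, and the only proofs of them that I know, are those of Maggi, Neumayer and Tomasetti [MNT]. They proved:

- Theorem B(i);
- Theorem B(ii) when $n>2p$;
- Theorem A when $n>2p$ and $\partial\Omega$ is $C^2$;
- rigidity for bounded connected $C^1$ domains when $\Phi_\Omega=\Phi_B$ on a whole interval $(0,T_*)$.

Theorems A and B contain all four statements.

### What is new

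In [MNT], rigidity is deduced from the existence theory. Here it has a direct proof, given in Sections 2 and 3. If $\Phi_\Omega(T)=\Phi_B(T)$, the transport inequality forces minimizing sequences to satisfy $|\nabla u_j|^p\le Ku_j^q$ up to a small error in $L^1$. A truncation shows that such a sequence cannot concentrate. This proof uses no information about $\Phi_H$, no boundary coordinates and no Euler–Lagrange equation.

For existence, [MNT] joins a bubble to the weak limit $u$ by a cutoff in curved coordinates. Controlling the errors requires regularity theory for the $p$-Laplacian and the condition $n>2p$. We take the maximum of $u$ and the undeformed bubble instead. The energy saved on the overlap pays for the resulting error in the constraints, for any $u\in W^{1,p}$. The "key inequality" of [MNT] is replaced by the divergence identity (8).

Besides textbook facts on Sobolev and convex functions, we use two published results, both stated below: the Brenier–McCann theorem and, for Theorem B only, the solution of the half-space problem. Both also underlie [MNT]. No result of [MNT] is used.

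## 2. Preliminaries

For $\kappa\in\{-1,0,1\}$ and $h\in\mathbb R$, put
$$y=x-he_n,\qquad P=\kappa+|y|^{p'},\qquad U=P^{-(n-p)/p}\quad\text{on }\{P>0\}.$$
Direct computation gives
$$U^q=P^{-n},\quad U^r=P^{1-n},\quad |\nabla U|^p=m^p|y|^{p'}P^{-n},\quad |\nabla U|^{p-2}\nabla U=-m^{p-1}U^{r-1}y.\tag{1}$$

In Sections 2 and 3, $\Omega$ is a bounded open set with Lipschitz boundary. The first lemma is an elementary variant of the Brezis–Lieb lemma [BL].

**Lemma 1.** *Let $u_j\ge0$ satisfy $N(u_j)=(1,T^r)$ and $\sup_jE(u_j)<\infty$. After passing to a subsequence, there is $0\le u\in W^{1,p}(\Omega)$ such that $w_j=(u_j-u-1)_+$ and $A_j=\{w_j>0\}$ satisfy:*

*(a) $w_j\to0$ in $L^p(\Omega)$, and $\|u_j-w_j\|_{L^q(A_j)}+\|\nabla u_j-\nabla w_j\|_{L^p(A_j)}\to0$;*

*(b) $N(w_j)\to(a,b):=(1,T^r)-N(u)$, and $b=0$ if $a=0$;*

*(c) $E(u_j)\ge E(u)+E(w_j)+o(1)$.*

*Proof.* By compactness of the embedding and of the trace into $L^p$, we may assume that $u_j\to u$ weakly in $W^{1,p}$, strongly in $L^p$, a.e. in $\Omega$ and a.e. on $\partial\Omega$. Then $|A_j|\to0$. Since $u_j-w_j=u+1$ on $A_j$, (a) follows.

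By (a), $\int_{A_j}u_j^q=V(w_j)+o(1)$. Outside $A_j$ we have $u_j\le u+1$, so $\int_{\Omega\setminus A_j}u_j^q\to V(u)$ by dominated convergence. The same argument applies on $\partial\Omega$, so $N(w_j)\to(a,b)$. The $W^{1,1}$ trace inequality for $w_j^r$ and Hölder's inequality give
$$S(w_j)\le C\|w_j\|_{W^{1,p}}V(w_j)^{1/p'},$$
which completes (b).

Finally, $\int_{A_j}|\nabla u_j|^p=E(w_j)+o(1)$ by (a), while $1_{\Omega\setminus A_j}\nabla u_j\rightharpoonup\nabla u$ in $L^p$. Weak lower semicontinuity gives (c). ∎

## 3. Rigidity

**Brenier–McCann theorem** ([Br], [Mc]; see [V, Theorems 2.12 and 4.8]). *Let $f_0,f_1$ be compactly supported probability densities on $\mathbb R^n$. There is a convex function $\varphi$ whose gradient pushes $f_0\,dx$ forward to $f_1\,dx$. Any such $\varphi$ satisfies $f_0=f_1(\nabla\varphi)\det\nabla^2\varphi$ a.e. on $\{f_0>0\}$, where $\nabla^2\varphi$ is the density of the absolutely continuous part of the distributional Hessian.*

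If $f_1$ vanishes outside $B_R=B_R(0)$, we may take $\varphi$ to be $R$-Lipschitz on $\mathbb R^n$. To do so, replace it by the supremum of its affine minorants with slope in $\overline B_R$.

For $R>0$, let $g_R$ be the positive multiple of $(1+|x|^{p'})^{-(n-p)/p}$ with $V_{B_R}(g_R)=1$. The next lemma is the transport argument of [CNV] and [MV], except that we keep the remainder in Young's inequality. Neumayer [N] uses a different remainder from this step, the angular one, to study stability on $H$.

**Lemma 2.** *Fix $R>0$ and put $g=g_R$. There are $\beta,K>0$ such that every $0\le u\in W^{1,p}(\Omega)$ with $V(u)=1$ satisfies*
$$\mathcal D(u):=E(u)+\beta S(u)-E_{B_R}(g)-\beta S_{B_R}(g)\ \ge\ \frac12\int_\Omega\big(|\nabla u|^p-Ku^q\big)_+.\tag{2}$$
*If $\Omega$ is connected and $\mathcal D(u)=0$ for some such $u$, then $\Omega$ is a ball.*

*Proof.* Let $\nabla\varphi$ push $u^q1_\Omega$ forward to $g^q1_{B_R}$, with $\varphi$ convex and $R$-Lipschitz. Since $r=q(1-1/n)$,
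$$n\int_{B_R}g^r=n\int_\Omega u^r(\det\nabla^2\varphi)^{1/n}\le\int_\Omega u^r\operatorname{tr}\nabla^2\varphi\le RS(u)-r\int_\Omega u^{r-1}\nabla u\cdot\nabla\varphi.\tag{3}$$
The first inequality is the arithmetic–geometric mean inequality. For the second, write $\Delta\varphi=\operatorname{tr}\nabla^2\varphi\,dx+\sigma$ with $\sigma\ge0$ singular, and let $\chi_\varepsilon$ be a mollifier. Since $u^r\in W^{1,1}(\Omega)$, we may integrate $u^r\Delta(\varphi*\chi_\varepsilon)$ by parts. The boundary term is at most $RS(u)$. Fatou's lemma and dominated convergence then give the second inequality, with a gap of at least
$$\liminf_{\varepsilon\to0}\int_\Omega u^r\,(\sigma*\chi_\varepsilon).\tag{4}$$

By (1), $|\nabla g|^{p-2}\nabla g=-kg^{r-1}x$ for some $k>0$. The divergence theorem for $g^rx$ shows that the left side of (3) equals $RS_{B_R}(g)+\frac rkE_{B_R}(g)$. Put $X=ku^{r-1}\nabla\varphi$. Then
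$$|X|^{p'}\le(kR)^{p'}u^q,\qquad \int_\Omega|X|^{p'}=k^{p'}\int_{B_R}g^q|x|^{p'}=E_{B_R}(g).$$
Multiplying (3) by $pk/r$ and setting $\beta=pkR/r$, we obtain
$$\mathcal D(u)\ge\int_\Omega\Big(|\nabla u|^p+p\,\nabla u\cdot X+(p-1)|X|^{p'}\Big).$$
By Young's inequality, the integrand is nonnegative and is also at least $\frac12|\nabla u|^p-C_p|X|^{p'}$. This proves (2).

Now let $\Omega$ be connected and $\mathcal D(u)=0$. Then equality holds throughout (3), and $|\nabla u|^p\le Ku^q$ a.e. The functions $(u+\theta)^{1-q/p}$, $\theta>0$, therefore have uniformly bounded gradients. Letting $\theta\to0$, we see that on each ball in $\Omega$, either $u=0$ or $u$ has a positive lower bound. By connectedness, the second alternative always holds.

The vanishing of (4) now gives $\sigma(\Omega)=0$. Thus the distributional Hessian of $\varphi$, being positive semidefinite, has no singular part in $\Omega$. Equality in the arithmetic–geometric mean inequality gives $\partial_{ij}\varphi=\lambda\delta_{ij}$ as distributions in $\Omega$, for some function $\lambda$. For $j\ne i$ we get $\partial_i\lambda=\partial_i\partial_{jj}\varphi=\partial_j\partial_{ij}\varphi=0$.

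Hence $\nabla\varphi(x)=\lambda x+x_0$ on $\Omega$, with $\lambda>0$ constant. This map sends the support $\overline\Omega$ of the first measure onto the support $\overline B_R$ of the second. So $\Omega=\operatorname{int}\overline\Omega$ is a ball. ∎

**Proof of Theorem A.** The continuous function $R\mapsto S_{B_R}(g_R)$ tends to $T_B^r$ as $R\to0$ and to $0$ as $R\to\infty$. Choose $R$ with $S_{B_R}(g_R)=T^r$. Then $\Phi_\Omega(T)^p=\Phi_B(T)^p\le E_{B_R}(g_R)$. By (2), a minimizing sequence $u_j\ge0$ for $\Phi_\Omega(T)$ satisfies
$$\mathcal D(u_j)\to0,\qquad\int_\Omega\big(|\nabla u_j|^p-Ku_j^q\big)_+\to0.\tag{5}$$

Apply Lemma 1 and suppose that $a>0$. Fix any $\theta\in(0,a)$. For large $j$, choose a level $L_j$ such that $z_j=\min\{w_j,L_j\}$ has $V(z_j)=\theta$. Put $A_j'=\{0<w_j<L_j\}\subset A_j$. By Lemma 1(a) and (5),
$$E(z_j)=\int_{A_j'}|\nabla u_j|^p+o(1)\le K\int_{A_j'}u_j^q+o(1)=K\int_{A_j'}z_j^q+o(1)\le K\theta+o(1).$$
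Since $z_j\to0$ in $L^p$, the Sobolev inequality on $\Omega$ gives $\theta^{p/q}\le C_\Omega K\theta$. This is false for small $\theta$, because $p<q$.

Thus $a=0$. By Lemma 1(b), $N(u)=(1,T^r)$. By Lemma 1(c) and (5), $\mathcal D(u)\le0$. Lemma 2 shows that $\Omega$ is a ball. ∎

## 4. Existence

In this section $\Omega$ is a bounded open set with $C^1$ boundary. We use the following part of [MN, Theorems 1.1 and 1.2].

**Half-space theorem.** *$F_H$ is continuous on $(0,\infty)^2$. For $a,b>0$, the infimum $F_H(a,b)$ is attained by a positive multiple of one of the functions $U$ of Section 2, with $P>0$ on $\overline H$.*

Fix such a $U$. By (1), $|\nabla U|^p$ is comparable to $|x|^{-n-m}$ at infinity, and on $\overline H$
$$U\le C(1+|x|)^{-m},\quad U^r\le C(1+|x|)^{-n-m},\quad U^q+|\nabla(U^r)|\le C(1+|x|)^{-n-m-1}.\tag{6}$$
Also $\operatorname{div}(U^{r-1}y)=n\kappa U^{q-1}$. Integrating by parts with the last formula in (1), we find that the first variations in directions $\psi\in C_c^\infty(\mathbb R^n)$ satisfy
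$$E_H'(U)\psi=\Lambda\cdot N_H'(U)\psi,\qquad\text{where }\ \Lambda=(\Lambda_1,\Lambda_2)=(p-1)m^p\Big(\kappa,\,-\frac h{n-1}\Big).\tag{7}$$

Write $x=(x',x_n)$. On $\partial H$ we have $|x'|^2=|y|^2-h^2$, so
$$\partial_n(U^r)=(n-1)p'h|y|^{p'-2}P^{-n},\qquad \operatorname{div}_{x'}(U^rx')=(n-1)P^{-n}\big(P-p'|y|^{p'}+p'h^2|y|^{p'-2}\big).$$
This yields the following identity on $\partial H$:
$$\begin{aligned}G&:=|\nabla U|^p-\Lambda_1U^q+\Lambda_2\,\partial_n(U^r)\\&\phantom{:}=m^pP^{-n}\big(|y|^{p'}-(p-1)\kappa-ph^2|y|^{p'-2}\big)=-\frac{(p-1)m^p}{n-1}\operatorname{div}_{x'}(U^rx').\end{aligned}\tag{8}$$

### 4.1. Restricting the bubble

As in the work of Adimurthi–Mancini [AM] and Wang [W] on critical Neumann problems, we concentrate at a point where $\partial\Omega$ touches an enclosing sphere. After a rigid motion and a dilation, we may assume:

- $0\in\partial\Omega$ and $\Omega\subset B_{R_0}(R_0e_n)\subset H$ for some $R_0>0$;
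- in the cylinder $Z=\{|x'|<1,\ |x_n|<1\}$, the set $\Omega$ is $\{x_n>\ell(x')\}$;
- $\ell$ is as smooth as $\partial\Omega$ on $\{|x'|\le1\}$, with $\ell(0)=0$, $\ \nabla\ell(0)=0$ and $|x'|^2/(2R_0)\le\ell<1$.

Let $\Omega_\varepsilon=\Omega/\varepsilon\subset H$, and write $E_\varepsilon,N_\varepsilon$ for $E_{\Omega_\varepsilon},N_{\Omega_\varepsilon}$. Clearly $E_\varepsilon(U)\le E_H(U)$. Put $\delta_\varepsilon=N_H(U)-N_\varepsilon(U)\in\mathbb R^2$.

**Lemma 3.** *We have $\delta_\varepsilon\to0$ as $\varepsilon\to0$. If $\partial\Omega$ is $C^2$, then $\delta_\varepsilon=O(\varepsilon)$, and there is $c>0$ such that, for small $\varepsilon$,*
$$E_\varepsilon(U)+\Lambda\cdot\delta_\varepsilon\le E_H(U)-c\varepsilon.$$

*Proof.* Put $\ell_\varepsilon(x')=\ell(\varepsilon x')/\varepsilon$ and $J_\varepsilon=(1+|\nabla\ell_\varepsilon|^2)^{1/2}$. By (6), the region outside $Z/\varepsilon$ contributes $O(\varepsilon^{1+m})$ to both $N_H(U)$ and $N_\varepsilon(U)$. Hence
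$$\delta_\varepsilon=\int_{|x'|<1/\varepsilon}\Big(\int_0^{\ell_\varepsilon}U^q\,dx_n,\ \ -\int_0^{\ell_\varepsilon}\partial_n(U^r)\,dx_n-(J_\varepsilon-1)\,U^r(x',\ell_\varepsilon)\Big)dx'+O(\varepsilon^{1+m}).$$
The integrand tends to zero pointwise. Since $\ell_\varepsilon\le C|x'|$ and $J_\varepsilon\le C$, it is bounded by $C(1+|x'|)^{-n-m}$. Thus $\delta_\varepsilon\to0$.

Now let $\ell$ be $C^2$, and put $Q(x')=\frac12x'\cdot\nabla^2\ell(0)x'\ge|x'|^2/(2R_0)$. Then, with pointwise limits,
$$\ell_\varepsilon/\varepsilon\to Q,\qquad \ell_\varepsilon/\varepsilon\le C|x'|^2,\qquad (J_\varepsilon-1)/\varepsilon\to0,\qquad (J_\varepsilon-1)/\varepsilon\le C|x'|.$$
The integrand divided by $\varepsilon$ is therefore bounded by $C(1+|x'|)^{1-n-m}$, which is integrable on $\mathbb R^{n-1}$. Dominated convergence and Fatou's lemma give, respectively,
$$\frac{\delta_\varepsilon}\varepsilon\to\int_{\partial H}Q\,\big(U^q,-\partial_n(U^r)\big),\qquad\liminf_{\varepsilon\to0}\frac{E_H(U)-E_\varepsilon(U)}\varepsilon\ge\int_{\partial H}Q\,|\nabla U|^p.$$

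If $m\le1$, the last integral is $+\infty$ and the lemma follows. If $m>1$, it is finite, and we integrate (8) by parts against $Q$. The boundary term on $\{|x'|=\rho\}$ is $O(\rho^{1-m})\to0$, and $x'\cdot\nabla Q=2Q$. Therefore
$$\liminf_{\varepsilon\to0}\frac{E_H(U)-E_\varepsilon(U)-\Lambda\cdot\delta_\varepsilon}\varepsilon\ge\int_{\partial H}QG=\frac{2(p-1)m^p}{n-1}\int_{\partial H}Q\,U^r>0.\qquad∎$$

### 4.2. Gluing by a maximum

**Proposition 4.** *For every $u\in W^{1,p}(\Omega)$ and all $a,b>0$,*
$$F_\Omega\big(N(u)+(a,b)\big)\le E(u)+F_H(a,b).$$
*The inequality is strict if $\partial\Omega$ is $C^2$.*

*Proof.* We may assume $u\ge0$. Since $F_D(t^qa,t^rb)=t^pF_D(a,b)$ for $t>0$, we may also assume $N_H(U)=(a,b)$ and $E_H(U)=F_H(a,b)$. The rescaling $u_\varepsilon(x)=\varepsilon^{n/q}u(\varepsilon x)$ preserves $E$ and $N$. Define
$$M_\varepsilon=\max\{u_\varepsilon,U\}\ \text{ on }\Omega_\varepsilon,\qquad z_\varepsilon=\min\{u,\ \varepsilon^{-n/q}U(\cdot/\varepsilon)\}\ \text{ on }\Omega.$$
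We have the exact identities
$$E_\varepsilon(M_\varepsilon)=E(u)+E_\varepsilon(U)-E(z_\varepsilon),\qquad N_\varepsilon(M_\varepsilon)=N(u)+(a,b)-\delta_\varepsilon-N(z_\varepsilon).\tag{9}$$

*Step 1: the overlap.* Put $\zeta_\varepsilon=|N(z_\varepsilon)|$. By (6), $z_\varepsilon\le\min\{u,\,C\varepsilon^{m/p}|x|^{-m}\}$, so $\zeta_\varepsilon\to0$ by dominated convergence. Fix an open set $\Omega'\Subset\Omega$ meeting each of the finitely many components of $\Omega$. The Sobolev, trace and Poincaré inequalities give, for small $\varepsilon$,
$$\zeta_\varepsilon^{p/r}\le C\Big(E(z_\varepsilon)+\int_{\Omega'}z_\varepsilon^p\Big)\le C\max\{E(z_\varepsilon),\varepsilon^m\}.$$
Considering the two cases in the maximum, and using $mr/p=1+m$, we get
$$\zeta_\varepsilon\le C\zeta_\varepsilon^{1-p/r}E(z_\varepsilon)+C\varepsilon^{1+m}=o(1)\,E(z_\varepsilon)+o(\varepsilon).\tag{10}$$

*Step 2: restoring the constraints.* As in [MNT], we use two test functions. Fix nonnegative $\psi_1\in C_c^\infty(H)$ and $\psi_2\in C_c^\infty(\mathbb R^n)$ with $\psi_1\not\equiv0$ and $\psi_2(0)>0$. For $s\in\mathbb R^2$, put $\psi_s=s_1\psi_1+s_2\psi_2$ and
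$$f_\varepsilon(s)=N_\varepsilon(M_\varepsilon+\psi_s)-N_\varepsilon(M_\varepsilon),\qquad e_\varepsilon(s)=E_\varepsilon(M_\varepsilon+\psi_s)-E_\varepsilon(M_\varepsilon).$$
Define $f_0,e_0$ in the same way from $U$ on $H$. The matrix $Df_0(0)$ is triangular with positive diagonal, and $D(e_0-\Lambda\cdot f_0)(0)=0$ by (7).

These functions involve only integrals over a fixed ball $B_\rho$. Within $B_\rho$, the integrals of $|\nabla u_\varepsilon|^p$ and $u_\varepsilon^q$ over $\Omega_\varepsilon$, and of $u_\varepsilon^r$ over $\partial\Omega_\varepsilon$, tend to zero, since they equal the corresponding integrals of $u$ within $B_{\varepsilon\rho}$. In particular $|B_\rho\cap\{u_\varepsilon>U\}|\to0$. So the same three integrals tend to zero for $M_\varepsilon-U=(u_\varepsilon-U)_+$. Moreover $\ell_\varepsilon\to0$ in $C^1_{\rm loc}$. Differentiating under the integral sign, we conclude that
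$$(f_\varepsilon,e_\varepsilon)\to(f_0,e_0)\quad\text{in }C^1(\{|s|\le1\}).$$

Let $d_\varepsilon=\delta_\varepsilon+N(z_\varepsilon)$, which tends to zero. For small $\varepsilon$, the map $s\mapsto s+Df_0(0)^{-1}(d_\varepsilon-f_\varepsilon(s))$ is a $\frac12$-contraction of the ball $|s|\le2|Df_0(0)^{-1}d_\varepsilon|$ into itself. Its fixed point $s_\varepsilon=O(|d_\varepsilon|)$ satisfies $f_\varepsilon(s_\varepsilon)=d_\varepsilon$. Since $D(e_\varepsilon-\Lambda\cdot f_\varepsilon)(s)\to0$ as $(\varepsilon,s)\to0$,
$$e_\varepsilon(s_\varepsilon)=\Lambda\cdot d_\varepsilon+o(|d_\varepsilon|)\le\Lambda\cdot\delta_\varepsilon+o(|\delta_\varepsilon|)+C\zeta_\varepsilon.$$

*Step 3: conclusion.* By (9), $N_\varepsilon(M_\varepsilon+\psi_{s_\varepsilon})=N(u)+(a,b)$. Since $F_{\Omega_\varepsilon}=F_\Omega$,
$$F_\Omega\big(N(u)+(a,b)\big)\le E(u)+E_\varepsilon(U)+\Lambda\cdot\delta_\varepsilon+o(|\delta_\varepsilon|)+\big[C\zeta_\varepsilon-E(z_\varepsilon)\big].$$
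By (10), the bracket is at most $o(\varepsilon)$. By Lemma 3, the right side is at most $E(u)+E_H(U)+o(1)$. If $\partial\Omega$ is $C^2$, it is at most $E(u)+E_H(U)-c\varepsilon+o(\varepsilon)$. ∎

### 4.3. The cost of concentration

**Lemma 5.** *If $w_j$ is bounded in $W^{1,p}(\Omega)$, $\ w_j\to0$ in $L^p$, and $N(w_j)\to(a,b)\in(0,\infty)^2$, then $\liminf E(w_j)\ge F_H(a,b)$.*

*Proof.* We cut $w_j$ into pieces and place them side by side in $H$. Pass to a subsequence that realizes the lower limit and along which the measures $|w_j|^q\,dx|_\Omega+|w_j|^r\,\mathcal H^{n-1}|_{\partial\Omega}$ converge weakly to a measure $\mu$ on $\overline\Omega$.

Fix a small $\theta>0$. Since $\partial\Omega$ is $C^1$, we can cover $\overline\Omega$ by finitely many open balls $B^i$ with $\mu(\partial B^i)=0$, each carrying a $(1+\theta)$-bi-Lipschitz $C^1$ diffeomorphism $\Psi_i$ such that $\Psi_i(B^i\cap\Omega)=\Psi_i(B^i)\cap H$. For interior balls, $\Psi_i$ is a translation. After horizontal translations, the images are disjoint.

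The disjoint open sets $O_i=B^i\setminus\bigcup_{k<i}\overline{B^k}$ carry all of $\mu$. Choose $\eta_i\in C_c^\infty(O_i;[0,1])$ such that $\eta=\sum_i\eta_i$ satisfies $\int(1-\eta^q)\,d\mu<\theta$. Then
$$|N(\eta w_j)-(a,b)|\le\theta+o(1),\qquad E(\eta w_j)\le E(w_j)+o(1),$$
where the second estimate uses $w_j\to0$ in $L^p$. Thus $\tilde w_j=\sum_i(\eta_iw_j)\circ\Psi_i^{-1}$ satisfies
$$|N_H(\tilde w_j)-(a,b)|\le C\theta+o(1),\qquad F_H(N_H(\tilde w_j))\le E_H(\tilde w_j)\le(1+C\theta)E(w_j)+o(1),$$
with $C$ independent of $\theta$. Let $j\to\infty$ and then $\theta\to0$, using the continuity of $F_H$ at $(a,b)$. ∎

### 4.4. Proof of Theorem B

Triples with $a=b=0$ show that $\Phi_\Omega^*(T)\le\Phi_\Omega(T)$, and Proposition 4 gives the reverse inequality. The triple $(0,1,T^r)$ shows that the common value is finite.

Apply Lemma 1 to a nonnegative minimizing sequence for $\Phi_\Omega(T)$. This gives
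$$\Phi_\Omega(T)^p\ge E(u)+\liminf E(w_j).\tag{11}$$
If $a=0$, then $b=0$ and $(u,0,0)$ is a minimizer. If $a,b>0$, then $(u,a,b)$ is a minimizer by Lemma 5.

It remains to exclude the case $a>0$, $b=0$, in which $S(u)=T^r$. Let $W$ be the positive multiple of $(1+|x|^{p'})^{-(n-p)/p}$ with $V_{\mathbb R^n}(W)=a$. Applying (2) to $w_j/\|w_j\|_{L^q}$ gives $\liminf E(w_j)\ge a^{p/q}E_{B_R}(g_R)$ for every $R$. Letting $R\to\infty$, we obtain from (11)
$$\Phi_\Omega(T)^p\ge E(u)+E_{\mathbb R^n}(W).\tag{12}$$
By (1), the translates $W_h=W(\cdot-he_n)$ satisfy, as $h\to+\infty$,
$$N_H(W_h)=(a,0)+O(h^{-1-m}),\qquad E_H(W_h)\le E_{\mathbb R^n}(W)-ch^{-m}$$
for some $c>0$. The map $(s,t)\mapsto N(su)+(t^qa,0)$ sends $(1,1)$ to $(1,T^r)$, and its Jacobian determinant there is $-qraT^r\ne0$. The implicit function theorem, with $N_H(W_h)$ as parameter, gives $s,t=1+O(h^{-1-m})$ such that $N(su)+N_H(tW_h)=(1,T^r)$. By Proposition 4,
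$$\Phi_\Omega(T)^p\le s^pE(u)+t^pE_H(W_h)\le E(u)+E_{\mathbb R^n}(W)-ch^{-m}+O(h^{-1-m}).$$
For large $h$ this contradicts (12). So a minimizing triple exists.

Finally, let $(u,a,b)$ be any minimizer. Replacing $u$ by a function with the same value of $N$ preserves admissibility, so $E(u)=F_\Omega(N(u))$. By homogeneity, this is the last assertion of (i). If $\partial\Omega$ is $C^2$ and $a,b>0$, the strict inequality in Proposition 4 contradicts minimality. This proves (ii). ∎

## References

[AM] Adimurthi and G. Mancini, *The Neumann problem for elliptic equations with critical nonlinearity*, in Nonlinear Analysis: A Tribute in Honour of G. Prodi, Scuola Normale Superiore, Pisa, 1991, 9–25.

[Br] Y. Brenier, *Polar factorization and monotone rearrangement of vector-valued functions*, Comm. Pure Appl. Math. 44 (1991), 375–417.

[BL] H. Brezis and E. Lieb, *A relation between pointwise convergence of functions and convergence of functionals*, Proc. Amer. Math. Soc. 88 (1983), 486–490.

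[CL] E. Carlen and M. Loss, *On the minimization of symmetric functionals*, Rev. Math. Phys. 6 (1994), 1011–1032.

[CNV] D. Cordero-Erausquin, B. Nazaret and C. Villani, *A mass-transportation approach to sharp Sobolev and Gagliardo–Nirenberg inequalities*, Adv. Math. 182 (2004), 307–332.

[Mc] R. McCann, *A convexity principle for interacting gases*, Adv. Math. 128 (1997), 153–179.

[MN] F. Maggi and R. Neumayer, *A bridge between Sobolev and Escobar inequalities and beyond*, J. Funct. Anal. 273 (2017), 2070–2106; arXiv:1609.02346.

[MNT] F. Maggi, R. Neumayer and I. Tomasetti, *Rigidity theorems for best Sobolev inequalities*, Adv. Math. 434 (2023); arXiv:2206.12386.

[MV] F. Maggi and C. Villani, *Balls have the worst best Sobolev inequalities*, J. Geom. Anal. 15 (2005), 83–121.

[N] R. Neumayer, *Qualitative stability for a family of trace Sobolev inequalities*, arXiv:2605.28982 (2026).

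[V] C. Villani, *Topics in Optimal Transportation*, Graduate Studies in Mathematics 58, Amer. Math. Soc., 2003.

[W] X.-J. Wang, *Neumann problems of semilinear elliptic equations involving critical Sobolev exponents*, J. Differential Equations 93 (1991), 283–310.
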